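# Submanifolds of symmetric spaces from one solution of a Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex semisimple group with compact real form $K$. Bayard represented submanifolds of $G/K$ by solutions of a Killing-type equation in a bundle whose fibre is a whole Clifford algebra. We show that the trace of this equation, a Dirac equation containing only the mean curvature, characterises isometric immersions in all dimensions and codimensions if and only if $G$ has no $SL_2$ factor. If moreover $\dim G/K\ge22$, one ordinary spinor field suffices. For the Killing-type equation, one ordinary spinor suffices for every $G\neq SL_2,\ SL_2\times SL_2$. Using twisted spinors, we extend the Dirac characterisation to every simply connected Riemannian symmetric space.

## 1. Introduction

### Previous results

Friedrich [Fr] showed that an isometric immersion of a simply connected surface in $\mathbb R^3$ is equivalent to one spinor field of constant length solving $D\psi=H\psi$. There are analogues for submanifolds of dimension 2 and 3 in other small spaces [Mo, LR, BLR1].

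In arbitrary dimension, spinorial representations are known in space forms [BLR2], metric Lie groups [BRZ], the spaces $G/K$ above [B], and products of space forms [BBLR]. They use an overdetermined Killing-type equation containing the whole second fundamental form, on a bundle modelled on a whole Clifford algebra. As noted in [BLR2, §4], equivalence with a Dirac equation was known only for submanifolds of dimension 2 or 3.

Leão and Wainer [LW] use ordinary spinors in $\mathbb R^n$, but need several of them. Forster and Lawn [FL] proved that, in dimension at least 4, a space of generalised Killing spinors of dimension greater than half the spinor rank forces the Euclidean Gauss–Codazzi equations. This threshold is sharp when no algebraic condition is imposed on the spinors.

Bayard [B, §1] suggests that a general representation with bundles of lower rank may be impossible, and proposes an extension to other symmetric spaces. We address both points, and we replace his equation by a Dirac equation.

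### Setting

We use the convention $v\cdot v=-\langle v,v\rangle$ and identify Clifford and exterior algebras as vector spaces. For a skew endomorphism $a$ and an orthonormal basis $(\varepsilon_j)$, put $\hat a=\frac14\sum\varepsilon_j\cdot a(\varepsilon_j)$. Then $[\hat a,v]=a(v)$.

Let $G$ be simply connected, complex and semisimple. Give $N=G/K$ any invariant metric, and put $n=\dim N$ and $\mathfrak m=i\mathfrak k$. The metric of $\mathfrak m$ extends to an invariant bilinear form on $\mathfrak g=\mathfrak m_{\mathbb C}$. The map $\kappa(\xi)=\widehat{\operatorname{ad}\xi}$ integrates to $\rho:G\to \mathrm{Spin}(\mathfrak g)$. So $G$ acts on every finite-dimensional $Cl(\mathfrak g)$-module $S$. We write $\Delta$ for an irreducible module.

The **data** are:

- a connected Riemannian manifold $M^p$;
- a Euclidean bundle $E\to M$ with a metric connection;
- a principal $K$-bundle $Q\to M$ with an isometry $TM\oplus E\cong Q\times_K\mathfrak m$.

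The bundle $Q$ is Bayard's hypothesis (H1). It gives $TM\oplus E$ a spin structure, although $M$ and $E$ need not be spin or orientable. The connections of $TM$ and $E$ induce a connection $\nabla$ on $\Sigma=Q\times_KS$. Put $D=\sum_{i=1}^pe_i\cdot\nabla_{e_i}$, where $(e_i)$ is an orthonormal frame of $M$.

For a symmetric $B:TM\times TM\to E$ and a section $\vec H$ of $E$, consider
$$\nabla_X\psi=-\tfrac12\sum_je_j\cdot B(X,e_j)\cdot\psi-\kappa(X)\cdot\psi,\tag{1}$$
$$D\psi=\tfrac p2\,\vec H\cdot\psi-\sum_ie_i\cdot\kappa(e_i)\cdot\psi.\tag{2}$$
Equation (1) is Bayard's. Its Clifford trace is (2), with $p\vec H=\operatorname{tr}B$.

Call $\psi_0\in S$ **free** if its stabiliser $\Gamma\subset G$ is central. Call it **separating** if $P\psi_0\ne0$ for every nonzero $P\in\Lambda^1\mathfrak g\oplus\Lambda^3\mathfrak g$. Both properties are constant on $G$-orbits.

Fix a free $\psi_0$, and regard a section $\psi$ of $\Sigma$ as an equivariant map $Q\to S$. It is **normalised** if it takes values in $G\psi_0$. The formula
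$$\psi=f^{-1}\psi_0$$
is a bijection between normalised sections and smooth $K$-equivariant maps $f:Q\to G/\Gamma$. Such an $f$ induces a map $F:M\to N$ and a bundle isometry $\Phi:TM\oplus E\to F^*TN$.

We call $f$ a **realisation** if $\Phi|_{TM}=dF$ and $\Phi$ carries the connection of $E$ to the normal connection. Then $F$ is an isometric immersion with normal bundle $E$. Every isometric immersion arises this way, with $Q=F^*G$.

Bayard takes $S=Cl(\mathfrak g)$, of dimension $2^n$, and $\psi_0=1$, which is free and separating. His Theorem 1 says that normalised solutions of (1) correspond to immersions with second fundamental form $B$. He assumes that $M$ and $E$ are spin, together with:

- (H2) The connection $\nabla+\tilde B$ makes the Lie bracket parallel. Here $\tilde B_X$ is the skew endomorphism that exchanges $TM$ and $E$ and extends $B(X,\cdot)$.
- (H3) The Cartan map $N\to\mathrm{Spin}(\mathfrak g)$ is an embedding.

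### New results

**Theorem A.** *Let $\psi_0$ be free and separating, for example Bayard's choice, and let $\psi=f^{-1}\psi_0$ be normalised.*

1. *Suppose $G$ has no $SL_2$ factor. Then, in every dimension and codimension, $\psi$ solves the Dirac equation (2) if and only if $f$ is a realisation with mean curvature vector $\vec H$.*
2. *If $G$ has an $SL_2$ factor, there are data with a normalised solution of (2) for $\vec H=0$, but with no minimal realisation.*
3. *For every $G$, $\psi$ solves (1) if and only if $f$ is a realisation with second fundamental form $B$. Neither (H2) nor (H3) is assumed.*

**Theorem B.** *Let $S=\Delta$, so that $\Sigma$ is the ordinary spinor bundle of $TM\oplus E$, of rank $2^{\lfloor n/2\rfloor}$. Let $G\ne SL_2,\ SL_2\times SL_2$. Then almost every $\psi_0\in\Delta$ is free and has the following properties.*

1. *If $B$ satisfies (H2), a solution of (1) that lies in $G\psi_0$ at one point is normalised. These solutions correspond bijectively to realisations with second fundamental form $B$.*
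2. *If $G$ has no $SL_2$ factor and $n\ge22$, then $\psi_0$ is separating. Hence normalised solutions of (2) correspond bijectively to realisations with mean curvature $\vec H$. This covers every simple $G$ of rank at least 4, and in particular $SL_m(\mathbb C)/SU(m)$ for all $m\ge5$.*
3. *There are $G$-equivariant polynomial maps $v_1,\dots,v_n:\Delta\to\mathfrak g$, depending only on $\psi_0$, such that the immersion is the Hermitian Gram matrix*
$$F=\big((v_j(\psi),v_k(\psi))\big)_{j,k}.$$
*Here $N$ is embedded in the positive Hermitian matrices by $\exp(x)K\mapsto e^{-2\operatorname{ad}x}$, $x\in\mathfrak m$.*

The last theorem uses spinors twisted by an auxiliary bundle. Its terms are defined in §2.

**Theorem C.** *Every simply connected Riemannian symmetric space $N$ has an explicit rigid Clifford model $V$. It can be chosen so that, for $S=Cl(V_{\mathbb C})$ and $\psi_0=1$, normalised solutions of (2) correspond bijectively to realisations in $N$ with mean curvature $\vec H$. If $\dim V\ge22$ and $\dim V\ne27$, the same holds for the irreducible module and almost every $\psi_0$.*

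Finitely many groups without $SL_2$ factor have $n\le21$, among them $SL_3$ and $SL_4$. For these we prove the Dirac characterisation and the one-spinor characterisation separately, and do not claim their combination.

## 2. The general correspondence

In this section $N=G/K$ is any simply connected Riemannian symmetric space. The group $G$ is the universal cover of its transvection group, $\mathfrak g=\mathfrak k\oplus\mathfrak m$, and $(\varepsilon_j)$ is an orthonormal basis of $\mathfrak m$.

A **Clifford model** is a Euclidean space $V=\mathfrak m\oplus W$ with a homomorphism of real Lie algebras $\kappa:\mathfrak g\to\Lambda^2V_{\mathbb C}$ such that:

- (M1) for $A\in\mathfrak k$, we have $\kappa(A)=\widehat{\operatorname{ad}A|_{\mathfrak m}}+\kappa_W(A)$ with $\kappa_W(A)\in\Lambda^2W$;
- (M2) for $0\ne x\in\mathfrak m$, we have $\kappa(x)\notin\Lambda^2\mathfrak m\oplus\kappa_W(\mathfrak k)$.

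For $\theta\in\operatorname{End}(\mathfrak m)$ put $c(\theta)=\sum_j\varepsilon_j\cdot\kappa(\theta\varepsilon_j)$, and define the real subspace
$$\mathcal R=\mathfrak m\oplus\Lambda^3\mathfrak m\oplus(\mathfrak m\otimes\kappa_W(\mathfrak k))\subset Cl(V_{\mathbb C}).$$
The model is **rigid** if $c(\theta)\in\mathcal R$ implies $\theta=0$.

The setting of §1 is a model with $W=0$. There (M2) holds because $\kappa(\mathfrak m)\subset i\Lambda^2\mathfrak m$.

The definitions of §1 carry over to $Cl(V_{\mathbb C})$-modules $S$, with three changes.

- The data include a connection on $Q$. It is used only to define a connection on $\mathcal W=Q\times_KW$. The connection of $\Sigma$ is induced by that of $TM\oplus E\oplus\mathcal W$.
- "Free" means that $\Gamma$ is discrete and central and $\Gamma K/K$ is finite. The map $F$ takes values in $G/\Gamma K$. This is $N$ when $\Gamma\subset K$, as is automatic in §1.
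- Let $\omega=\omega_{\mathfrak k}+\omega_{\mathfrak m}$ be the Maurer–Cartan form of $G/\Gamma$. For a realisation, we also require the connection $f^*\omega_{\mathfrak k}$ to induce the given connection on $\mathcal W$.

**Proposition 1.** *Let $\psi_0$ be free and separating, and let $\psi=f^{-1}\psi_0$.*

*(a) $\psi$ solves (1) if and only if $f$ is a realisation with second fundamental form $B$.*

*(b) If the model is rigid, $\psi$ solves (2) if and only if $f$ is a realisation with mean curvature $\vec H$.*

*Proof.* We begin with a moving-frame computation that needs only freeness (see [ET] for the non-spinorial theory). The form $f^*\omega_{\mathfrak m}$ represents $\Phi^{-1}dF$. The connection $f^*\omega_{\mathfrak k}$ induces on $TM\oplus E$ the pull-back $\nabla^f$, through $\Phi$, of the ambient Levi-Civita connection. Put
$$\alpha=\nabla^f-\nabla,\qquad \theta=\Phi^{-1}dF-\mathrm{id}\ \text{ on }TM,\qquad\theta|_E=0.$$
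Let $\beta$ be $f^*\omega_{\mathfrak k}$ minus the given connection on $Q$. Differentiating $\psi=f^{-1}\psi_0$ gives $d\psi=-\kappa(f^*\omega)\psi$, that is,
$$\nabla_X\psi+\kappa(X)\psi=-\big(\hat\alpha_X+\kappa_W(\beta_X)+\kappa(\theta X)\big)\psi.\tag{3}$$

If $\theta=0$, then $F$ is an isometric immersion and $\Phi(E)$ is its normal bundle. The Gauss and Weingarten formulas then give
$$\alpha=\tilde B^F+\gamma.\tag{4}$$
Here $B^F$ is the second fundamental form, and $\gamma_X\in\mathfrak{so}(E)$ is the normal connection minus the given connection of $E$. Thus $f$ is a realisation with second fundamental form $B$ exactly when
$$\theta=0,\qquad\kappa_W(\beta)=0,\qquad\alpha=\tilde B.\tag{5}$$
The bivector associated with $\tilde B_X$ is $\hat B_X=\frac12\sum_je_j\cdot B(X,e_j)$. So (3) and (5) imply (1), and hence (2).

(a) Conversely, (1) and (3) say that the bivector
$$b=\hat\alpha_X-\hat B_X+\kappa_W(\beta_X)+\kappa(\theta X)\tag{6}$$
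annihilates $\psi$. So does $v\cdot b\in\Lambda^1\oplus\Lambda^3$, for any unit vector $v$. The values of $\psi$ are separating, so $b=0$. Now (M2) gives (5).

(b) By (3), equation (2) says that $P\psi=0$, where
$$P=\tfrac p2\vec H+\sum_ie_i\cdot\hat\alpha_{e_i}+\sum_ie_i\cdot\kappa_W(\beta_{e_i})+c(\theta).$$
Separation gives $P=0$. The first three terms lie in $\mathcal R$, so rigidity gives $\theta=0$ everywhere. Substituting (4), we get
$$0=\tfrac12\big(p\vec H-\operatorname{tr}B^F\big)+\sum_ie_i\wedge\hat\gamma_{e_i}+\sum_ie_i\wedge\kappa_W(\beta_{e_i}).$$
The three terms lie in the independent subspaces $E$, $TM\otimes\Lambda^2E$ and $TM\otimes\Lambda^2\mathcal W$. Hence $\operatorname{tr}B^F=p\vec H$, $\gamma=0$ and $\kappa_W(\beta)=0$. ∎

## 3. Proof of Theorem A

We return to the setting of §1. Part 3 is Proposition 1(a).

The next lemma is essentially Freudenthal's determination of the stabiliser of the Cartan 3-form; see [Le, DG]. For simple $\mathfrak g$ it also follows from [Ga]. We include a short proof.

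**Lemma 2.** *Suppose $\mathfrak g$ has no $\mathfrak{sl}_2$ factor. If $\theta\in\operatorname{End}_{\mathbb C}(\mathfrak g)$ and $\sum_j\varepsilon_j\cdot\kappa(\theta\varepsilon_j)=0$, then $\theta=0$.*

*Proof.* Let $C(x,y,z)=\langle[x,y],z\rangle$. Since $v\cdot\hat a=v\wedge\hat a-\frac12a(v)$, the components of degree 3 and 1 of the equation are
$$C(\theta x,y,z)+C(x,\theta y,z)+C(x,y,\theta z)=0,\qquad\sum_j[\theta\varepsilon_j,\varepsilon_j]=0.\tag{7}$$
The solutions form a $\mathfrak g$-module whose weights lie in the root lattice. Such a module, if nonzero, has a nonzero vector of weight zero. We may therefore assume that $\theta$ preserves a Cartan subalgebra $\mathfrak t$ and that $\theta x_\alpha=s_\alpha x_\alpha$ on root vectors.

Put $\sigma_\alpha=s_\alpha+s_{-\alpha}$. Evaluate the first equation on $(h,x_\alpha,x_{-\alpha})$ with $h\in\mathfrak t$, and on triples of root vectors. This gives
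$$\alpha\circ\theta|_{\mathfrak t}=-\sigma_\alpha\alpha,\qquad s_\alpha+s_\beta+s_\gamma=0\ \text{ whenever }\alpha+\beta+\gamma=0.$$
For such a triple, the first relation gives $\sigma_\alpha\alpha+\sigma_\beta\beta+\sigma_\gamma\gamma=0$. As $\alpha$ and $\beta$ are independent, $\sigma_\alpha=\sigma_\beta=\sigma_\gamma$. The second relation shows that these three numbers sum to zero, so they vanish.

There is no $\mathfrak{sl}_2$ factor, so every root belongs to such a triple. Hence $\theta|_{\mathfrak t}=0$, and $s$ is odd and additive on roots. It follows that $\theta=\operatorname{ad}h$ for some $h\in\mathfrak t$. The second equation in (7) says that the Casimir operator annihilates $h$. It is a nonzero scalar on each simple ideal, so $h=0$. ∎

**Proof of part 1.** For $\theta\in\operatorname{End}(\mathfrak m)$, the element $c(\theta)$ is purely imaginary, whereas $\mathcal R$ is real. So $c(\theta)\in\mathcal R$ forces $c(\theta)=0$, and Lemma 2 gives $\theta=0$. The model is rigid, and Proposition 1(b) applies.

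**Proof of part 2.** In the $\mathfrak{sl}_2$ factor, choose orthonormal $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\mathfrak m$. Then $[\varepsilon_1,\varepsilon_2]=i\mu\varepsilon_3$ and cyclically, with $\mu\neq0$ real. Therefore
$$\varepsilon_1\kappa(\varepsilon_1)=\varepsilon_2\kappa(\varepsilon_2)=\tfrac{i\mu}2\varepsilon_1\varepsilon_2\varepsilon_3.$$
Take $M=\mathbb R^2$ flat, $Q$ trivial, $\partial_x=\varepsilon_1$ and $\partial_y=\varepsilon_2$. Let $E$ be the orthogonal complement, with the trivial connection. The normalised field $\psi=\exp(-2x\varepsilon_1)\psi_0$ satisfies $D\psi=-2\varepsilon_1\kappa(\varepsilon_1)\psi$. This is (2) with $\vec H=0$.

The tangent planes of a realisation have ambient sectional curvature $-\mu^2$. For a minimal realisation the Gauss equation would read $0=-\mu^2-\frac12|B|^2$, which is impossible. ∎

## 4. Generic spinors

Write $\delta=\dim\Delta$, and let $\operatorname{rk}$ denote the rank of an operator on $\Delta$.

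**Proposition 3.** *Let $\Delta$ be an irreducible $Cl(\mathbb C^\nu)$-module, where $\nu\ge22$ and $\nu\ne27$. The separating spinors form a nonempty Zariski-open set.*

*Proof.* Openness is clear. Put $L=\Lambda^1\oplus\Lambda^3$ and $d=\dim L=\nu+\binom\nu3$.

**The case $22\le\nu\le26$.** We use the spinor of the Golay code. It goes back to Duncan (see [HM, §7]), and the construction is that of Majorana stabiliser codes [BTL].

The extended Golay code $\mathcal C\subset\mathbb F_2^{24}$ is self-dual, has minimum weight 8, and contains the all-ones word. Identify words with subsets of $\{1,\dots,24\}$. The monomials $\varepsilon_c$, $c\in\mathcal C$, commute. Let $\phi\in\Delta_{24}$ be a common eigenvector. In particular, $\phi$ is an eigenvector of $z=\varepsilon_1\cdots\varepsilon_{24}$, which satisfies $z^2=1$.

The vector $\varepsilon_I\phi$ is again a common eigenvector, with eigenvalues multiplied by $(-1)^{|I\cap c|}$. Two sets give the same eigenvalues only if their symmetric difference lies in $\mathcal C^\perp=\mathcal C$. Hence the vectors $\varepsilon_I\phi$ with $|I|\le3$ are linearly independent. This settles $\nu=24$. The other four values follow.

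- For $\nu=22,23$, let the generators act as $\varepsilon_j\varepsilon_{24}$ on the half-spin space containing $\phi$. This space has dimension $2^{11}$, so it is irreducible. An odd monomial sends $\phi$ to $\pm\varepsilon_{24}\varepsilon_I\phi$, so $\phi$ is separating.
- For $\nu=25$, let the last generator act on $\Delta_{24}$ as $iz$. Distinct monomials of $L$ send $\phi$ to nonzero multiples of distinct vectors $\varepsilon_I\phi$ with $|I|\le3$.
- For $\nu=26$, use $\Delta_{24}\otimes\mathbb C^2$. The last two generators act as $z\otimes\gamma_1$ and $z\otimes\gamma_2$, where $\gamma_1,\gamma_2$ generate $Cl(\mathbb C^2)$. Choose $w\neq0$ not an eigenvector of $\gamma_1\gamma_2$. Distinct monomials of $L$ send $\phi\otimes w$ to vectors $\pm\varepsilon_I\phi\otimes w'$ with distinct pairs $(I,w')$. Here $w'$ belongs to the basis $\{w,\gamma_1\gamma_2w\}$ if $|I|$ is odd, and to the basis $\{\gamma_1w,\gamma_2w\}$ if $|I|$ is even. These vectors are independent.

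**The case $\nu\ge28$.** We show that few elements of $L$ have small rank. Multivectors are identified with alternating forms by the metric.

*Step 1: every nonzero $P\in L$ has $\operatorname{rk}P\ge\delta/8$.* If $P$ is even or odd, the contraction $\iota_vP$ equals $-\frac12(vP\mp Pv)$. Therefore
$$\operatorname{rk}(\iota_vP)\le2\operatorname{rk}P.\tag{8}$$
At most three contractions turn a nonzero $P\in L$ into a nonzero scalar.

*Step 2: if $b$ is a bivector with $b\wedge b\wedge b\ne0$ and $s$ is a scalar, then $\operatorname{rk}(b+s)\ge29\delta/64$.*

The $SO(\nu,\mathbb C)$-module $\Lambda^6\mathbb C^\nu$ is irreducible, so it is spanned by the Plücker vectors of isotropic 6-planes. Hence $b$ is nondegenerate on some isotropic 6-plane $U$. Choose an isotropic $U'$ dual to $U$, and decompose
$$\mathbb C^\nu=U'\oplus(U\oplus U')^\perp\oplus U.$$
In a suitable basis of $U'$, the $\Lambda^2U'$-component of $b$ is $b_0=a_1a_2+a_3a_4+a_5a_6$.

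Let $g_t\in\mathrm{Spin}(\nu,\mathbb C)$ act on the three summands by $t,1,t^{-1}$. Then $t^{-2}g_t(b+s)g_t^{-1}\to b_0$ as $t\to\infty$. So $\operatorname{rk}(b+s)\ge\operatorname{rk}b_0$.

As a $Cl(U\oplus U')$-module, $\Delta$ is a sum of $\delta/64$ copies of $\Lambda U'$. On each copy, $b_0$ acts by wedging with a symplectic form. This Lefschetz operator has rank $1+6+15+6+1=29$.

*Step 3: the cone $Z=\{P\in L:\operatorname{rk}P<d\}$ has dimension at most $11\nu$.*

We have $d\le29\delta/128$. Indeed, for $\nu=28,29$ the left side is $3304,\ 3683$ and the right side is $3712$. Increasing $\nu$ by 2 doubles $\delta$ and less than doubles $d$.

Let $P\in Z$ have cubic part $P_3$. By (8) and Step 2, each alternating form $b_v=\iota_vP_3$ has matrix rank at most 4. Choose $v$ maximising this rank, and let $R$ be the kernel of the form $b_v$. Every $b_w$ vanishes on $R\times R$, since otherwise $b_v+tb_w$ would have larger rank for small $t\neq0$.

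Thus $P_3$ vanishes whenever two of its arguments lie in $R$. It follows that $P_3\in\Lambda^2T\wedge\mathbb C^\nu$ for a 4-plane $T\supset R^\perp$. The plane $T$, the form $P_3$ given $T$, and the linear part of $P$ depend on at most $4\nu$, $6\nu$ and $\nu$ parameters respectively.

*Step 4.* Consider the variety
$$\{([P],\phi)\in\mathbb P(L)\times\Delta:\ P\phi=0\}.$$
Its part with $P\notin Z$ has dimension at most $(d-1)+(\delta-d)<\delta$. By Steps 1 and 3, its part with $P\in Z$ has dimension at most $11\nu-1+7\delta/8<\delta$. So it does not project onto $\Delta$, and a separating spinor exists. ∎

For $8\le\nu\le21$ one has $d>\delta$, so there is no separating spinor.

**Proposition 4.** *In the setting of §1, let $G\ne SL_2,\ SL_2\times SL_2$. Then almost every $\psi_0\in\Delta$ is free and has a closed $G$-orbit.*

*Proof.* Let $r$ be the rank of $G$. We have $n\ge8$ and
$$n-r<\delta/2.\tag{9}$$
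For $n=8,9$ this reads $6<8$. For $n\ge10$ we already have $n<\delta/2$.

*Claim: the fixed space $\Delta^g$ of a noncentral semisimple or unipotent $g\in G$ has dimension at most $\delta/2$.*

Let $x,y\in\mathfrak g$ be isotropic with $\langle x,y\rangle\ne0$, and let $\Delta'$ be the kernel of Clifford multiplication by $y$. Then $\Delta=\Delta'\oplus x\Delta'$, and both summands have dimension $\delta/2$.

If $g$ is semisimple, put it in a maximal torus and choose a root with $\alpha(g)\ne1$. Take $x=x_\alpha$ and $y=x_{-\alpha}$. Let $m(\cdot)$ denote the eigenvalue multiplicities of $g$ on $\Delta'$. Then
$$\dim\Delta^g=m(1)+m(\alpha(g)^{-1})\le\delta/2.$$

If $g=\exp x$ is unipotent, complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h,y)$. Then $x$ and $y$ are isotropic. Also $\langle x,y\rangle=\frac12\langle h,h\rangle>0$, because the form is a positive multiple of the Killing form on each simple ideal. Let $m(\cdot)$ now denote the multiplicities of $\kappa(h)$ on $\Delta'$. The dimension of $\Delta^g=\ker\kappa(x)$ is the total multiplicity of the weights 0 and 1 in $\Delta$. This equals
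$$m(0)+m(1)+m(-2)+m(-1)\le\delta/2,$$
which proves the claim.

A noncentral algebraic subgroup of $G$ contains a noncentral element that is unipotent or of finite order. There are countably many conjugacy classes of such elements, each of dimension at most $n-r$. The spinors fixed by some member of a given class form a set of dimension at most $n-r+\delta/2<\delta$. Hence almost every spinor is free.

For closedness we use the Hilbert–Mumford criterion [Ke]: if $G\phi$ is not closed, then $\lim_{t\to0}\lambda(t)\phi$ exists for some nontrivial algebraic one-parameter subgroup $\lambda$. In that case $\phi$ lies in the sum $\Delta_{\ge0}$ of the nonnegative weight spaces of $\lambda$.

The weights of $\Delta$ are symmetric about 0. By the claim, the zero weight has multiplicity at most $\delta/2$. So $\dim\Delta_{\ge0}\le3\delta/4$. This subspace is stable under a Borel subgroup, so (9) gives
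$$\dim(G\Delta_{\ge0})\le\tfrac12(n-r)+\tfrac34\delta<\delta.$$
There are only countably many conjugacy classes of $\lambda$. ∎

The two excluded groups have no free spinor. For $SL_2$ we have $\delta=2<3$. For $SL_2\times SL_2$, the module $\Delta$ consists of pairs $(A_1,A_2)$ of $2\times2$ matrices. The coefficients of $\det(sA_1+tA_2)$ are three independent invariants, so all orbits have dimension at most $5<6$.

## 5. Proof of Theorem B

By Proposition 4, we may take $\psi_0$ free with closed orbit.

**Part 1.** All derivations of $\mathfrak k$ are inner. So (H2) says that $\nabla+\tilde B$ is induced by a connection on $Q$. Along a curve, in a trivialisation of $Q$, equation (1) therefore has the form $\psi'=\kappa(\zeta(t))\psi$ with $\zeta(t)\in\mathfrak g$. Its solutions stay in one $G$-orbit. Since $M$ is connected, a solution that lies in $G\psi_0$ at one point is normalised.

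Write it as $f^{-1}\psi_0$. Both $\nabla^f$ and $\nabla+\tilde B$ come from connections on $Q$, so $\alpha_X-\tilde B_X=\operatorname{ad}\eta_X$ with $\eta_X\in\mathfrak k$. The bivector (6) is then $\kappa(\eta_X+\theta X)$. It annihilates $\psi$, whose stabiliser is finite. Hence $\eta_X+\theta X=0$ in $\mathfrak k\oplus\mathfrak m$, and (5) holds. The converse follows from (3).

**Part 2.** The simple Lie algebras other than $\mathfrak{sl}_2$ of dimension at most 27 have dimensions $8,10,14,15,21,24$. No sum of these numbers equals 27. So $n\ne27$, and Proposition 3 and Theorem A apply.

**Part 3.** Since $\Gamma$ is central, $g\psi_0\mapsto\operatorname{Ad}(g)\varepsilon_j$ is a regular equivariant map on the closed orbit. Extend it to a polynomial map $u_j:\Delta\to\mathfrak g$, and put
$$v_j(\phi)=\int_K\operatorname{Ad}(k)^{-1}u_j(k\phi)\,dk.$$
This polynomial map agrees with $u_j$ on the orbit. It is $K$-equivariant, hence $G$-equivariant, because $K$ is Zariski dense.

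Write $f=\exp(x)k$ with $x\in\mathfrak m$ and $k\in K$. Then
$$v_j(\psi)=\operatorname{Ad}(k)^{-1}e^{-\operatorname{ad}x}\varepsilon_j.$$
Extend the metric of $\mathfrak m$ to a Hermitian product on $\mathfrak g$, antilinear in the first variable. Then $\operatorname{Ad}(k)$ is unitary and $\operatorname{ad}x$ is Hermitian. So the Gram matrix is $e^{-2\operatorname{ad}x}$.

The map $\exp(x)K\mapsto e^{-2\operatorname{ad}x}$ is an embedding. Indeed, $\operatorname{ad}$ is injective, and the exponential is a diffeomorphism from Hermitian matrices onto positive ones. ∎

**Remarks.** (i) Hypothesis (H3) holds for every $G$. The Cartan map followed by $\mathrm{Spin}(\mathfrak g)\to SO(\mathfrak g)$ is the embedding $\exp(x)K\mapsto e^{2\operatorname{ad}x}$.

(ii) The orbit $G\psi_0$ is closed and of maximal dimension, so it is a whole fibre of the quotient $\Delta\to\Delta/\!/G$. Thus $\psi$ is normalised exactly when $I(\psi)=I(\psi_0)$ for all invariant polynomials $I$. This is the analogue of Friedrich's condition $|\psi|=1$.

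## 6. Proof of Theorem C

Write $N$ as a product of lines and irreducible nonflat factors. We construct a rigid model for each factor and then take the sum.

**Lines.** Here $\mathfrak m=\mathbb R\varepsilon$ and $\mathfrak k=0$. Take $W=\mathbb Rw$ and $\kappa(\varepsilon)=i\varepsilon w$, with $\varepsilon$ and $w$ unit vectors. For a scalar $\theta$ we get $c(\theta)=-i\theta w$, so the model is rigid.

**Irreducible factors of dimension at least 3.** Extend the metric of $\mathfrak m$ to a multiple of the Killing form of $\mathfrak g$. Put $W=\mathfrak k$ in compact type, and $W=i\mathfrak k\subset\mathfrak g\otimes_{\mathbb R}\mathbb C$ in noncompact type. Then $V$ is Euclidean and $V_{\mathbb C}=\mathfrak g\otimes_{\mathbb R}\mathbb C$.

Let $\kappa(\xi)=\widehat{\operatorname{ad}\xi}$. Condition (M1) is clear. For $x\in\mathfrak m$,
$$\kappa(x)=\tfrac12\sum_k\varepsilon_k\cdot[x,\varepsilon_k]\in\mathfrak m\otimes W_{\mathbb C},$$
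which gives (M2).

The element $c(\theta)$ has degree 1 in $W$, while elements of $\mathcal R$ have even degree in $W$. So $c(\theta)\in\mathcal R$ means $c(\theta)=0$, that is,
$$[\theta x,y]+[x,\theta y]=0\quad(x,y\in\mathfrak m),\qquad\sum_j[\theta\varepsilon_j,\varepsilon_j]=0.\tag{10}$$
Regard $\mathfrak k$ as a subalgebra of $\mathfrak{so}(\mathfrak m)$. Pairing (10) with $A\in\mathfrak k$ gives
$$A\theta+\theta^TA=0,\qquad\operatorname{tr}(A\theta)=0.$$

Let $(A_a)$ be a basis of $\mathfrak k$, orthonormal for an invariant inner product. By irreducibility, $\sum A_a^2=-\lambda\,\mathrm{id}$ for a scalar $\lambda$. Hence
$$\sum_a|A_a\theta+\theta^TA_a|^2=2\lambda|\theta|^2-2\sum_a\operatorname{tr}(A_a\theta A_a\theta).$$
The right side is unchanged when $\theta$ is transposed. So $A\theta^T+\theta A=0$ as well. Thus the symmetric part $\theta_s$ of $\theta$ anticommutes with $\mathfrak k$, and the skew part commutes with $\mathfrak k$.

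It follows that $\theta_s$ both commutes and anticommutes with $[\mathfrak k,\mathfrak k]$. So $\theta_s[\mathfrak k,\mathfrak k]=0$. The algebra $\mathfrak k$ is nonabelian, since it acts irreducibly in dimension at least 3. Hence the invariant subspace $\ker\theta_s$ is nonzero, and $\theta_s=0$.

Now $\theta$ commutes with $\mathfrak k$. By (10), its extension by zero on $\mathfrak k$ is a derivation of the semisimple algebra $\mathfrak g$. This derivation is inner and preserves $\mathfrak k$ and $\mathfrak m$, so $\theta\in\mathfrak k$. The trace condition gives $\operatorname{tr}\theta^2=0$. Since $\theta$ is skew, $\theta=0$.

**Irreducible factors of dimension 2.** Add to $W$ a second copy $V'$ of the space $V$ just defined, and use the diagonal map $\kappa+\kappa'$. The component of $c(\theta)$ in $\mathfrak m\otimes\Lambda^2V'_{\mathbb C}$ is $\sum\varepsilon_j\otimes\kappa'(\theta\varepsilon_j)$. If $c(\theta)\in\mathcal R$, this component lies in $\mathfrak m\otimes\kappa'(\mathfrak k)$. Since $\kappa'$ is injective, $\theta\varepsilon_j\in\mathfrak k\cap\mathfrak m=0$.

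**Products.** Take $V=\bigoplus V_a$ and $\kappa=\sum\kappa_a$. Suppose $c(\theta)\in\mathcal R$, and let $\theta_{ba}:\mathfrak m_a\to\mathfrak m_b$ be the blocks of $\theta$. The component in $\Lambda(V_a)_{\mathbb C}$ gives $\theta_{aa}=0$, by rigidity of $V_a$. For $a\ne b$, the component in $\mathfrak m_a\otimes\Lambda^2(V_b)_{\mathbb C}$ gives
$$\kappa_b(\theta_{ba}x)\in\Lambda^2\mathfrak m_b\oplus\kappa_{W_b}(\mathfrak k_b)\qquad(x\in\mathfrak m_a).$$
So $\theta_{ba}=0$ by (M2), and the sum is rigid.

**The target.** The stabiliser of $\psi_0=1$ is $\Gamma=\ker\rho$, which is discrete and central. Its elements act trivially on $V_{\mathbb C}$, so their components in the line factors are zero. The centre of a factor of noncompact type lies in $K$, and the centre of a compact factor is finite. So $\psi_0$ is free, and it is clearly separating.

Proposition 1(b) now applies, with target the finite quotient $G/\Gamma K$ of $N$. This is $N$ itself if there is no compact factor. Otherwise, add to $W$ a faithful orthogonal representation of each compact factor of $G$. Projection onto the original $\Lambda V_{\mathbb C}$ shows that (M2) and rigidity persist. Now $\Gamma\subset K$, and the target is $N$.

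**The irreducible module.** Let $\nu=\dim V\ge22$, with $\nu\ne27$. For $g\in\mathrm{Spin}(V_{\mathbb C})\setminus\{\pm1\}$, choose a vector $v$ with $v'=gvg^{-1}-v\ne0$. Then $v'g=(g-1)v-v(g-1)$, so
$$\delta/2\le\operatorname{rk}v'\le2\operatorname{rk}(g-1).$$
The fixed space of $g$ therefore has codimension at least $\delta/4$, which exceeds $\dim\mathrm{Spin}(V_{\mathbb C})=\binom\nu2$. Also, $-1$ fixes no nonzero spinor. Hence almost every $\psi_0\in\Delta$ has trivial stabiliser in $\mathrm{Spin}(V_{\mathbb C})$, and so has stabiliser $\ker\rho$ in $G$. By Proposition 3, almost every $\psi_0$ is also separating. Proposition 1(b) completes the proof. ∎
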